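\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\claim}[2]{\begin{equation}\parbox{0.88\linewidth}{\em #2}\label{#1}\end{equation}}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\begin{document}
\title{Three-list-coloring graphs on surfaces.\\ The density of critical graphs of girth five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an $n$-vertex graph of girth at least five that is critical with respect to lists of size three has at least $(\frac53+\frac1{1248})n$ edges. Consequently, if it has Euler genus $g$, then $n\le 2080(g-2)$. This strengthens the linear bounds of Dvo\v{r}\'ak, Kr\'al' and Thomas for ordinary coloring and of Postle for list coloring. It also implies that graphs of girth at least five in the torus and in the Klein bottle are $3$-choosable.
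\end{abstract}

\section{Introduction}

We study the minimal obstructions to coloring graphs without short cycles from lists of three colors. There are none in the plane: Gr\"otzsch~\cite{gro} proved that triangle-free planar graphs are $3$-colorable, and Thomassen~\cite{tho95} that planar graphs of girth at least five are $3$-choosable. Thomassen~\cite{tho03} also showed that each surface admits only finitely many $4$-critical graphs of girth at least five. Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt} gave the following quantitative form of this result.

\begin{theorem}\label{thm:dkt}
For some absolute constant $C$, every $4$-critical graph of girth at least five and Euler genus $g$ has at most $Cg$ vertices.
\end{theorem}

The constant produced by their proof exceeds $10^{17}$. Let us call a graph \emph{list-critical} if, for some assignment $L$ of lists of size at least three, the graph has no $L$-coloring but each of its proper subgraphs has one. Every $4$-critical graph is list-critical. Postle~\cite{postle} extended Theorem~\ref{thm:dkt} to list-critical graphs using the theory of hyperbolic families~\cite{pt}. He estimates his constant, in a version that also allows a precolored subgraph, at about five million. We prove the following.

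\begin{theorem}\label{thm:surf}
Every list-critical graph of girth at least five and Euler genus $g$ has at most $2080(g-2)$ vertices.
\end{theorem}

For $g\le 2$, the bound leaves no room for a list-critical graph.

\begin{corollary}\label{cor:torus}
Every graph of girth at least five that embeds in the projective plane, the torus or the Klein bottle is $3$-choosable.
\end{corollary}

For ordinary coloring, Corollary~\ref{cor:torus} is due to Thomassen~\cite{tho94} and to Thomas and Walls~\cite{tw}. We are not aware of an earlier proof of the list version.

Let us now explain how Theorem~\ref{thm:surf} relates to the density of critical graphs. By Euler's formula, a graph with $n$ vertices, $m$ edges, Euler genus $g$ and finite girth at least five satisfies
\begin{equation}\label{eq:euler}
3m-5n\le 5(g-2).
\end{equation}
The same expression appears in a theorem of Kostochka and Yancey~\cite{ky}.

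\begin{theorem}\label{thm:ky}
Every $4$-critical graph with $n$ vertices and $m$ edges satisfies $3m-5n\ge -2$.
\end{theorem}

Liu and Postle~\cite{lp} replaced $-2$ by $2$ for girth at least five, and Moore and Smith-Roberge~\cite{ms} did so for triangle-free graphs. For triangle-free graphs the ratio $5/3$ cannot be increased; see~\cite{ms}. For girth at least five, Postle announced that it can be increased by an unspecified positive constant (see \cite[Section~6]{lp}; we know of no published proof). These results concern ordinary coloring. For minimal non-$3$-choosable graphs, the best known ratio is $8/5$, due to Bradshaw, Choi, Kostochka and Xu~\cite{bckx} (see also~\cite{bradshaw}), which is too small to be combined with (\ref{eq:euler}). Our main result passes the threshold $5/3$ for list coloring, with an explicit constant and with no assumption of an embedding.

\begin{theorem}\label{thm:dens}
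Every list-critical graph $G$ of girth at least five satisfies
$$|E(G)|\ge\Bigl(\frac53+\frac1{1248}\Bigr)|V(G)|.$$
\end{theorem}

Theorem~\ref{thm:gen} extends this to graphs with short cycles. The proof rests on the following inequality, which needs no girth assumption and is tight for all odd wheels.

\begin{theorem}\label{thm:forest}
If $F$ is an induced forest in a list-critical graph $G$, then $|E(G)|\ge |V(G)|+|V(F)|$.
\end{theorem}

Along the way we obtain an analogue of Theorem~\ref{thm:ky} for choosability. Note that it concerns some subgraph, which need not itself be non-$3$-choosable.

\begin{theorem}\label{thm:kylist}
Every graph that is not $3$-choosable has a nonempty subgraph $H$ with $3|E(H)|-5|V(H)|\ge-2$.
\end{theorem}

Our technique adapts the potential method of Kostochka and Yancey. That method identifies vertices and contracts subgraphs, and neither operation respects lists. We apply it instead to the graph polynomial of Alon and Tarsi~\cite{at}, reduced modulo three and modulo the cubes of the variables. There the cube of every linear form vanishes, and this makes both operations available. The same feature of characteristic three is exploited, in a different ring, by Yu~\cite{yu}, and our contraction rule is modeled on the one for group colorings~\cite{jlpt}. This gives Theorem~\ref{thm:forest}; its closest predecessor known to us is an inequality of Kierstead and Rabern~\cite{kr}, in which an independent set plays the role of $F$. To deduce Theorem~\ref{thm:dens}, we start with a forest of vertices of degree three, enlarge it by local exchanges, and use discharging to show that the resulting forest is large.

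\section{Definitions}

Graphs are finite and simple. A \emph{multigraph} may have parallel edges, but no loops; two parallel edges form a cycle of length two. For a multigraph $H$, let
$$\sigma(H)=3|E(H)|-5|V(H)|.$$
For a nonempty set $R\subseteq V(H)$, the multigraph $H/R$ is obtained by deleting the edges of $H[R]$ and identifying $R$ to a single vertex, always denoted by $r$. Parallel edges are kept. We put $H/\emptyset=H$. A set $X\subseteq V(H)$ is a \emph{feedback set} if $H-X$ is a forest.

A cycle in $H$ is \emph{cubic} if it is an induced subgraph and all its vertices have degree three in $H$. Let $z(H)$ be the maximum number of pairwise disjoint cubic cycles of length at least five. Let $j(H)$ be the minimum number of edges whose deletion destroys all $(\le\!4)$-cycles.

Whenever we consider a list-critical graph $G$, we fix an assignment $L$ as in the definition, and colorings are proper $L$-colorings. Note that $\deg(v)\ge|L(v)|\ge3$ for every vertex $v$.

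Apart from Euler's formula, we use two known results. The first is the Combinatorial Nullstellensatz~\cite{alon}, and the second is due to Borodin~\cite{bor} and to Erd\H{o}s, Rubin and Taylor~\cite{ert}.

\begin{theorem}\label{thm:cn}
Let $f$ be a real polynomial of degree $\sum t_i$ in which $\prod x_i^{t_i}$ has a nonzero coefficient. If $S_i$ are sets of reals with $|S_i|>t_i$, then $f$ is nonzero at some point of $\prod S_i$.
\end{theorem}

\begin{theorem}\label{thm:gallai}
If a connected graph cannot be colored from lists whose sizes are at least the degrees, then each of its blocks is a complete graph or an odd cycle.
\end{theorem}

\section{The graph polynomial modulo three}

For a multigraph $H$, consider the element
$$f_H=\prod_{uv\in E(H)}(x_u-x_v)$$
of the ring $\mathbb F_3[x_v:v\in V(H)]/(x_v^3:v\in V(H))$; it is defined up to sign. We say that $H$ is \emph{null} if $f_H=0$. A multigraph with a null subgraph is null. Since the cube of every linear form is zero in this ring, every invertible linear change of variables is an automorphism of it.

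\begin{lemma}\label{lem:ops}
Let $H$ be a null multigraph.
\begin{itemize}
\item[(a)] If $v$ has degree at most two, then $H-v$ is null.
\item[(b)] For every nonempty $R\subseteq V(H)$, at least one of $H[R]$ and $H/R$ is null.
\item[(c)] If $uv$ and $uw$ are edges with $v$ and $w$ distinct and non-adjacent, then the multigraph $H'$ obtained by deleting the edge $uw$ and identifying $v$ with $w$ is null.
\item[(d)] Let $Q=v_1\ldots v_\ell$ be a cubic cycle, and let $p_i$ be the neighbor of $v_i$ outside $Q$. If $\ell$ is even, then $H-V(Q)$ is null. If $\ell$ is odd and $p_1\ne p_2$, then $H-V(Q)$ with a new edge $p_1p_2$ is null.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The coefficient of $x_v^{\deg(v)}$ in $f_H$ is $\pm f_{H-v}$.

(b) Choose $r\in R$ and substitute $x_v=x_r+y_v$ for $v\in R\setminus\{r\}$. Then $f_{H[R]}$ is homogeneous of degree $|E(H[R])|$ and involves only the variables $y_v$. The part of $f_H$ of this degree in the variables $y_v$ is $\pm f_{H[R]}f_{H/R}$. The two factors involve disjoint sets of variables, so one of them is zero.

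(c) Let $a=x_u-x_v$ and $b=x_u-x_w$, and write $f_H=abh$. Use $y=a-b=x_w-x_v$ as a variable in place of $x_w$. Since $a^3=0$ and $-2=1$, we have $(a+b)ab=y^2a$. Since $y^3=0$,
$$0=(a+b)f_H=y^2\,ah=y^2\cdot(ah)|_{y=0}=\pm y^2f_{H'}.$$
As $f_{H'}$ does not involve $y$, it is zero.

(d) Let $y_i=x_{v_i}$ and $a_i=x_{p_i}$, with indices modulo $\ell$. Then $f_H=\pm h\,f_{H-V(Q)}$, where $h=\prod_i(y_i-y_{i+1})\prod_i(y_i-a_i)$. Expand $h$ in the monomials in $y_1,\dots,y_\ell$ with exponents at most two. Each coefficient annihilates $f_{H-V(Q)}$. The coefficient of $\prod y_i^2$ is $1+(-1)^\ell$, which settles the even case.

Let $\ell$ be odd. To obtain $y_1y_2^2\cdots y_\ell^2$, we must select $-a_i$ for exactly one $i$, and the monomial $y_i\cdot y_2\cdots y_\ell$ from the first product. There this monomial has coefficient $0$ if $i=1$ and $(-1)^{i-1}$ otherwise. Hence the coefficient of $y_1y_2^2\cdots y_\ell^2$ in $h$ is $a_2-a_3+\dots+a_{\ell-1}-a_\ell$. By cyclic symmetry, $a_3-a_4+\dots+a_\ell-a_1$ is another coefficient. Their sum $a_2-a_1$ annihilates $f_{H-V(Q)}$, as required.
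\end{proof}

The connection with coloring is the usual one.

\begin{lemma}\label{lem:extend}
Let $G$ be a graph with lists of size at least three and let $R\subsetneq V(G)$. If $G/R$ is not null, then every coloring of $G[R]$ extends to $G$. In particular, a graph that is not $3$-choosable is null.
\end{lemma}
\begin{proof}
Regard the colors as integers. In the product of $x_u-x_v$ over the edges not in $G[R]$, substitute the given colors for the variables of $R$. The homogeneous part of degree $|E(G/R)|$ of this integer polynomial reduces to $\pm f_{G/R}$, with $x_r=0$ if $R\neq\emptyset$. Since $f_{G/R}$ is a polynomial in the differences $x_v-x_r$, it remains nonzero when $x_r=0$. Thus some monomial of top degree with all exponents at most two has a nonzero coefficient, and Theorem~\ref{thm:cn} applies.
\end{proof}

A nonempty multigraph $H$ is an \emph{obstruction} if $H/R$ is null for every $R\subsetneq V(H)$, including $R=\emptyset$. List-critical graphs are obstructions by Lemma~\ref{lem:extend}. A null multigraph is \emph{minimal} if none of its proper subgraphs is null. By Lemma~\ref{lem:ops}(a), (b) and (d),
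\claim{cl:min}{a minimal null multigraph is an obstruction, has minimum degree at least three, and has no cubic cycle of even length.}

\section{Feedback sets and cubic cycles}

The following lemma implies Theorem~\ref{thm:forest}.

\begin{lemma}\label{lem:feedback}
If $X$ is a feedback set of an obstruction $H$, then $|X|\ge 2|V(H)|-|E(H)|$.
\end{lemma}
\begin{proof}
For any multigraph $H$ with a feedback set $X$ and any $R\subseteq V(H)$, let
$$\rho(R)=2|R|-|R\cap X|-|E(H[R])|.$$
If $R\neq\emptyset$, then $(X\setminus R)\cup\{r\}$ is a feedback set of $H/R$. The corresponding function $\rho'$ satisfies, for $S\subseteq V(H)\setminus R$,
\begin{equation}\label{eq:rho}
\rho'(S)=\rho(S)\quad\text{and}\quad\rho'(S\cup\{r\})=\rho(S\cup R)-\rho(R)+1.
\end{equation}
We first prove the following.
\claim{cl:dense}{If $H$ is any null multigraph with a feedback set $X$, then $\rho(R)\le0$ for some nonempty $R\subseteq V(H)$.}
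\begin{subproof}
Let $H$ be a counterexample with the fewest vertices. By Lemma~\ref{lem:ops}(a), it has minimum degree at least three. If $H$ had two vertices, then one of them would be in $X$ and $\rho(V(H))\le0$. Hence $|V(H)|\ge3$.

Suppose that $\rho(R)=1$ for a proper subset $R$ with $|R|\ge2$. By (\ref{eq:rho}), $\rho'$ is positive on all nonempty sets. By the choice of $H$, neither $H[R]$ nor $H/R$ is null, contrary to Lemma~\ref{lem:ops}(b). Thus $\rho(R)\ge2$ for all such $R$. In particular, $X$ is independent, and no parallel edges are incident with $X$.

It follows that the forest $H-X$ is nonempty. Let $u$ be a vertex of degree at most one in it. Then $u$ has distinct neighbors $v,w\in X$. Form the null multigraph $H'$ of Lemma~\ref{lem:ops}(c), and let the new vertex replace $v$ and $w$ in $X$. Consider a nonempty subset of $V(H')$ and its preimage $R\subseteq V(H)$. Its value is $\rho(R)$, unless $v,w\in R$ and $u\notin R$. In that case $R$ is proper, and the value is $\rho(R)-1\ge1$. Therefore $H'$ is a smaller counterexample.
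\end{subproof}
Now let $H$ be an obstruction, and let $R$ be a maximal nonempty set with $\rho(R)\le0$. Suppose that $R\ne V(H)$. Then $H/R$ is null. By (\ref{cl:dense}) and since $\rho'(\{r\})=1$, there is a nonempty $S\subseteq V(H)\setminus R$ with $\rho'(S)\le0$ or $\rho'(S\cup\{r\})\le0$. In both cases (\ref{eq:rho}) gives $\rho(S\cup R)\le0$, a contradiction. Hence $\rho(V(H))\le0$.
\end{proof}

Next, we show that long cubic cycles force $\sigma$ to be large. We use the following way of exhausting an obstruction $H$. Let $\mathcal Q$ be a family of disjoint cubic cycles of $H$ of length at least five, and let $R\subsetneq V(H)$ be such that each member of $\mathcal Q$ lies inside $R$ or is disjoint from $R$. An \emph{extension step} chooses a minimal null subgraph $W$ of $H/R$ and adds $V(W)\setminus\{r\}$ to $R$.

Since $W$ has minimum degree at least three, a member of $\mathcal Q$ that meets $V(W)\setminus\{r\}$ is a cubic cycle of $W$. Hence the assumption on $R$ is preserved, and counting vertices and edges shows that
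\claim{cl:step}{an extension step absorbs at most $z(W)$ members of $\mathcal Q$ and increases $\sigma(H[R])$ by at least $\sigma(W)$, and by at least $\sigma(W)+5$ if $r\in V(W)$.}

The replacement of a cubic cycle by an edge in the next proof is borrowed from~\cite{ky,lp}.

\begin{lemma}\label{lem:minnull}
Every minimal null multigraph $H$ satisfies
$$\sigma(H)\ge 2z(H)-\tfrac23\min\bigl(3,\,z(H)+j(H)\bigr).$$
In particular, $\sigma(H)\ge 2z(H)-2$, and if $j(H)=0$, then $\sigma(H)\ge\frac43z(H)$.
\end{lemma}
\begin{proof}
We use induction on $n=|V(H)|$. Let $m=|E(H)|$, $z=z(H)$, $j=j(H)$ and $\kappa=\frac23\min(3,z+j)$. Three parallel edges form a null multigraph with $\sigma=-1$, $z=0$ and $j=2$, so we can assume that $H$ does not contain them.

Suppose that the vertices of degree three induce a forest, so that the set $X$ of the other vertices is a feedback set. Lemma~\ref{lem:feedback} and (\ref{cl:min}) give $2n-m\le|X|\le 2m-3n$. Thus $\sigma(H)\ge0$, which suffices since $z=0$.

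Otherwise, a shortest cycle of vertices of degree three is cubic. Let $\mathcal Q$ be a family of $z$ disjoint cubic cycles of length at least five. Choose a cubic cycle $Q$, belonging to $\mathcal Q$ if $z>0$. By (\ref{cl:min}) its length $\ell$ is odd, and thus $\ell=3$ if $z=0$.

If all vertices of $Q$ have the same neighbor outside $Q$, then $H$ contains an odd wheel. The wheel is null by Lemma~\ref{lem:extend}, so it equals $H$ and $\sigma(H)=\ell-5$. The inequality holds, since either $\ell=3$, $z=0$ and $j=3$, or $\ell\ge5$, $z=1$ and $j\ge2$.

Hence, by Lemma~\ref{lem:ops}(d), we can add an edge $e$ to $H-V(Q)$ to obtain a null multigraph in which no vertex has larger degree than in $H$. Let $H_0$ be a minimal null subgraph of it. By the minimality of $H$, we have $e\in E(H_0)$.

A member $Q'$ of $\mathcal Q$ that meets $H_0$ is contained in $H_0$, and its vertices have degree three there. If $e$ had both ends in the odd cycle $Q'$, then $Q'+e$ would contain an even cubic cycle of $H_0$, contrary to (\ref{cl:min}). Thus $Q'$ is a cubic cycle of $H_0$. Let $z_0\le z(H_0)$ be the number of such members.

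If $z>0$, then $z_0\le z-1$ and $j(H_0)\le j+1$. If $z=0$, then $z_0=0$ and $j(H_0)\le j$, because we removed a triangle. In both cases $z_0+j(H_0)\le z+j$. The bound in the lemma is increasing in $z$, and so induction gives $\sigma(H_0)\ge 2z_0-\kappa$. For $R=V(H_0)$, we obtain $\sigma(H[R])\ge2z_0-\kappa-3$.

Now apply extension steps until $R=V(H)$. At least one step is needed. In each step, $W$ contains $r$ by the minimality of $H$, and $W$ has fewer than $n$ vertices. By induction and (\ref{cl:step}), the step increases $\sigma(H[R])$ by at least $2z(W)+3$. The steps absorb the remaining $z-z_0$ members of $\mathcal Q$, and thus $\sigma(H)\ge 2z-\kappa$.
\end{proof}

Theorem~\ref{thm:kylist} follows from Lemmas~\ref{lem:extend} and~\ref{lem:minnull}. For list-critical graphs we get the following.

\begin{corollary}\label{cor:cycles}
If $G$ is list-critical and $M\subseteq V(G)$ meets all $(\le\!4)$-cycles, then $\sigma(G)+2|M|\ge\frac43z(G)$.
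\end{corollary}
\begin{proof}
Take a family $\mathcal Q$ of size $z(G)$ and apply extension steps from $R=\emptyset$ to $R=V(G)$. If $W$ contains $r$, or is a subgraph of $G-M$, then the step increases $\sigma(G[R])$ by at least $\frac43z(W)$. There are at most $|M|$ other steps, and each increases it by at least $2z(W)-2$.
\end{proof}

\section{Trees in list-critical graphs}\label{sec:trees}

Throughout this section, $G$ is list-critical and $M\subseteq V(G)$ meets all $(\le\!4)$-cycles. A vertex outside $M$ is \emph{low} if it has degree three in $G$, and it is a \emph{$4$-vertex} if it has degree four. Low vertices have lists of size exactly three.

Let $T$ be an induced tree in $G-M$. We say that $T$ is \emph{low} if all its vertices are. A \emph{leg} of $T$ is an edge of $G$ with exactly one end in $T$. There are at least $|V(T)|+2$ legs, with equality if $T$ is low.

If $x\notin M\cup V(T)$ has exactly two neighbors in $T$, let $P_x$ be the path joining them in $T$, and let $C_x$ be the cycle formed by $P_x$ and $x$. Since $G-M$ has no $(\le\!4)$-cycles, $P_x$ has at least four vertices, and the paths of two distinct vertices have at most one common end. Two such vertices are \emph{partners} if they are non-adjacent and their paths intersect.

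We first describe the colorings that do not extend to a low tree $T$. Let $\phi$ color the neighbors of $T$, let $w\in V(T)$ and let $e=ww'\in E(G)$. If $e\in E(T)$, then the \emph{branch} at $(w,e)$ is the component of $T-w$ containing $w'$, together with the legs of $T$ incident with it. Otherwise, the branch is just the leg $e$. Let $S(w,e)$ be the symmetric difference of the lists of the vertices of $T$ in the branch and of the sets $\{\phi(x)\}$, one for each leg in the branch, where $x$ is the outer end of the leg.

\begin{lemma}\label{lem:parity}
If $\phi$ does not extend to the low tree $T$, then for every $w\in V(T)$, the three sets $S(w,e)$ are the three one-element subsets of $L(w)$.
\end{lemma}
\begin{proof}
Let $A(w,e)$ be the set of colors that $w'$ receives in the extensions of $\phi$ to the branch. Coloring greedily towards $w'$ shows that it is nonempty.

We claim that $A(w,e)=\{c\}$ implies $S(w,e)=\{c\}$. This is clear if $e$ is a leg. Otherwise, let $e_1$ and $e_2$ be the other edges at $w'$. Then $\{c_1,c_2\}=L(w')\setminus\{c\}$ for all $c_1\in A(w',e_1)$ and $c_2\in A(w',e_2)$. Hence both sets have one element, and the claim follows by induction.

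Finally, since $\phi$ does not extend, every choice of one color from each of the three sets $A(w,e)$ yields $L(w)$. So these are the one-element subsets of $L(w)$.
\end{proof}

Taking the symmetric difference of the three sets, we see that
\claim{cl:odd}{if $x$ has an odd number of neighbors in a low tree $T$ and all other neighbors of $T$ are colored, then at most one color of $x$ prevents an extension to $T$.}
Note also that if $x$ has exactly two neighbors in $T$, then $S(w,e)$ does not depend on $\phi(x)$ when $e\notin E(C_x)$, while distinct values of $\phi(x)$ give distinct sets when $e\in E(C_x)$.

We now exclude two configurations. Results of the same kind as the first one appear in~\cite{cr}.

\begin{lemma}\label{lem:three}
A $4$-vertex $x$ has at most two neighbors in any low tree $T$.
\end{lemma}
\begin{proof}
Color $G-V(T)-x$. If $x$ has exactly three neighbors in $T$, then two colors are available for it, and (\ref{cl:odd}) gives a coloring of $G$. If it has four, let $w$ be a leaf of the smallest subtree containing them. Some branch at $w$ has no leg ending in $x$, so its set does not depend on $\phi(x)$. As $S(w,wx)=\{\phi(x)\}$, Lemma~\ref{lem:parity} shows that at most two colors of $x$ prevent an extension. Again $G$ is colorable, a contradiction.
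\end{proof}

\begin{lemma}\label{lem:share}
Let $T$ and $T'$ be disjoint low trees with no edge between them. If each of three distinct $4$-vertices has exactly two neighbors in $T$ and exactly one in $T'$, then their paths in $T$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Suppose first that two of the vertices, $x$ and $y$, are adjacent. Color $G-V(T\cup T')-\{x,y\}$; no neighbor of $x$ or $y$ is colored. Since $P_x\ne P_y$, we can assume that there is $w\in V(P_x)\setminus V(P_y)$. Let $e\in E(C_x)$ and $e'\notin E(C_x)$ be edges at $w$. The set $S(w,e')$ is already determined, and $S(w,e)$ depends only on the color of $x$ and takes at least three values. By Lemma~\ref{lem:parity}, we can color $x$ so that the coloring extends to $T$ whatever the color of $y$ is. Two colors remain for $y$, and by (\ref{cl:odd}) one of them permits an extension to $T'$. This is a contradiction.

Hence the three vertices are pairwise non-adjacent. Color all of $G$ except for them and $T\cup T'$. Each of the three has two available colors. Suppose that two of their paths intersect. Since $T$ is low, the corresponding cycles share an edge. The edges lying in at least two of the three cycles thus form a nonempty subforest of $T$; let $w$ be a leaf of it.

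Two of the edges at $w$, say $e$ and $e'$, lie in at most one of the cycles each. Therefore exactly two of the cycles pass through $w$, say $C_x$ using $e$ and $C_y$ using $e'$. Now $S(w,e)$ depends only on the color of $x$, the set $S(w,e')$ depends only on the color of $y$, and each takes at least two values. Either one of these values is not a one-element subset of $L(w)$, or the two sets have a common value. By Lemma~\ref{lem:parity}, we can color $x$ and $y$ so that the coloring extends to $T$ whatever the color of the third vertex is. We choose that color by (\ref{cl:odd}) so that the coloring also extends to $T'$, a contradiction.
\end{proof}

The remaining two lemmas use only degrees and girth. In both, $T$ is an induced tree in $G-M$, the set $Y$ consists of vertices outside $M\cup V(T)$ with exactly two neighbors in $T$, and $t$ is the number of pairs of partners in $Y$.

\begin{lemma}\label{lem:pack}
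We have $|V(T)|\ge3|Y|-2t$. If $|Y|=2$, $t=0$ and $|V(T)|=6$, then the two vertices of $Y$ are adjacent, their neighbors in $T$ are four distinct leaves, and the other two vertices of $T$ have degree three in $T$.
\end{lemma}
\begin{proof}
For $x\in Y$, let $\omega_x$ be $1$ on the ends of $P_x$, $1/2$ on their two neighbors in $P_x$, and $0$ elsewhere. The values of $\omega_x$ sum to $3$. We claim that for every $v\in V(T)$,
\begin{equation}\label{eq:load}
\sum_{x\in Y}\omega_x(v)\le1+\sum_{\text{partners }\{x,y\}}\min(\omega_x(v),\omega_y(v)).
\end{equation}
If $\omega_y(v)=1$ for some $y$, then by the girth assumption every other $x$ with $\omega_x(v)>0$ is a partner of $y$, and (\ref{eq:load}) follows. Otherwise, consider the vertices $x$ with $\omega_x(v)=1/2$ and discard one from each pair of partners among them. Those that remain are pairwise adjacent, so there are at most two, and (\ref{eq:load}) follows again.

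Now sum (\ref{eq:load}) over $v$. A pair $\{x,y\}$ contributes at most four nonzero terms, and a term exceeds $1/2$ only at a common end of $P_x$ and $P_y$. There is at most one common end. If there is one, then the other end of one of the paths is not on the other path, and at most three terms are nonzero. Thus each pair contributes at most $2$, which proves the inequality.

In the situation of the second statement, (\ref{eq:load}) is an equality for every $v$. Hence the four ends are distinct, and the other two vertices $c$ and $c'$ of $T$ get $1/2$ from both paths. The paths intersect and $t=0$, so the vertices of $Y$ are adjacent. Both paths start with an edge to $c$ and finish with an edge from $c'$, and thus the fifth edge of $T$ is $cc'$.
\end{proof}

\begin{lemma}\label{lem:four}
Suppose that $T$ is low and $Y\neq\emptyset$, and let $q$ be the number of legs of $T$ with no end in $Y$. Then $q+t\ge4$.
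\end{lemma}
\begin{proof}
Choose $x\in Y$ with $P_x$ shortest, and let $v_1,\dots,v_4$ be the ends of $P_x$ and their neighbors in $P_x$. Let $e_i$ be the edge at $v_i$ that is not in $C_x$. To each $i$ we assign a leg counted by $q$ or a pair of partners.

If $e_i$ is a leg, then either it is counted by $q$, or its end in $Y$ is a partner of $x$. If $e_i\in E(T)$, then the branch at $(v_i,e_i)$ contains a leaf of $T$. Either one of the two legs at this leaf is counted by $q$, or their ends are partners distinct from $x$.

The assigned legs are distinct. Two leaves cannot give the same pair, since there is no $4$-cycle. If $e_i$ and $e_k$ with $i\ne k$ ended in the same $y\in Y$, then $P_y\subseteq P_x$, and so $P_y=P_x$ by the choice of $x$. This is impossible, and hence the four assigned objects are distinct.
\end{proof}

\section{Density and graphs on surfaces}

We obtain Theorems~\ref{thm:surf} and~\ref{thm:dens} from the following statement, which allows short cycles.

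\begin{theorem}\label{thm:gen}
If $G$ is list-critical and $M\subseteq V(G)$ meets all $(\le\!4)$-cycles of $G$, then
$$|V(G)|\le416\bigl(3|E(G)|-5|V(G)|+2|M|\bigr).$$
\end{theorem}
\begin{proof}
We use the terminology of Section~\ref{sec:trees}. Let $n=|V(G)|$, $m=|E(G)|$, $\sigma=\sigma(G)$ and $\tau=|M|$. Let $n_4$ be the number of $4$-vertices, and let $h$ be the number of vertices of degree at least five outside $M$.

Apply Theorem~\ref{thm:gallai} to each component of the subgraph induced by the low vertices, after coloring the rest of $G$. It shows that the cycles of low vertices are induced and pairwise disjoint. Let $z$ be their number. By Corollary~\ref{cor:cycles},
\begin{equation}\label{eq:z}
0\le z\le\tfrac34(\sigma+2\tau).
\end{equation}

We construct a feedback set $X$, and we refer to the components of $G-X$ as \emph{trees}. Initially, $X$ consists of all vertices that are not low and of one vertex from each of the $z$ cycles. A $4$-vertex $x\in X$ is \emph{simple} if it has exactly two neighbors in one tree, its \emph{host}, and at most one neighbor in every other tree. Its path $P_x$ and its partners are taken with respect to the host. We perform the following moves for as long as possible.
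\begin{itemize}
\item[(M1)] If a $4$-vertex $x\in X$ has no two neighbors in the same tree, remove it from $X$.
\item[(M2)] If simple vertices $x$ and $y$ are partners and no tree other than their host is adjacent to both, remove them from $X$ and add to $X$ an end $u$ of the path $P_x\cap P_y$.
\end{itemize}
In (M2), all cycles created by the removal of $x$ and $y$ from $X$ lie in $C_x\cup C_y$. This graph consists either of three internally disjoint paths from $u$ to another vertex, or of two cycles meeting only in $u$. All its cycles contain $u$. Hence each move preserves the feedback property and decreases $|X|$ by one.

The trees created by a move are \emph{marked}. The other trees have been present from the start, and so they are low. The \emph{price} of an edge at its end $x\in X$ is $18$, $12$ or $1$ according to whether the other end is in $X$, in an unmarked tree or in a marked tree. Let $K$ be $36$ times the number of marked trees, plus the sum of the prices of the three edges at each low vertex of $X$.

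\claim{cl:K}{Initially $K\le42z$, and each move increases $K$ by at most $39$.}
\begin{subproof}
Initially, each low vertex of $X$ has at least two neighbors in unmarked trees, and so it contributes at most $12+12+18$. The move (M1) creates one marked tree and increases no price.

Consider (M2). If $u$ is low, then its three edges lie in $C_x\cup C_y$, and $(C_x\cup C_y)-u$ is connected. One marked tree is created, the edges at $u$ have price $1$, and no other price increases. If $u$ is a $4$-vertex, then the host was already marked. It is replaced either by two trees, in which case $u$ has no neighbor in the new set $X$, or by one tree, in which case $u$ has at most one such neighbor. So $K$ increases by at most $36$.
\end{subproof}

From now on, $X$ is the final set, reached after $\delta$ moves. Then $|X|=n_4+h+\tau+z-\delta$, the set $X$ contains at most $z+\delta$ low vertices, and $K\le42z+39\delta$. Lemma~\ref{lem:feedback} gives $2n-m\le|X|$, and summing degrees gives $2m-3n\ge n_4+2h$. Since $\sigma=(2m-3n)-(2n-m)$, we obtain
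\begin{equation}\label{eq:delta}
h+\delta\le\sigma+\tau+z.
\end{equation}

It remains to bound the number of $4$-vertices in $X$. A simple vertex is \emph{poor} if it has two neighbors in $X$, and \emph{ordinary} if it has no neighbor in a marked tree. For an unmarked tree $T$ we use the following notation:
\begin{itemize}
\item $Y$ is the set of ordinary vertices with host $T$, and $d=|Y|$;
\item $t$ is the number of pairs of partners in $Y$;
\item $B$ is the set of the other $4$-vertices with two neighbors in $T$, and $b=|B|$;
\item $s$ is the number of legs of $T$ with no end in $Y\cup B$.
\end{itemize}
By Lemma~\ref{lem:three}, $|V(T)|+2=s+2b+2d$. Lemmas~\ref{lem:pack} and~\ref{lem:four} therefore give
\begin{equation}\label{eq:tree}
d\le s+2b+2t-2,\qquad\text{and}\qquad s+2b+t\ge4\ \text{ if } d\ge1.
\end{equation}

Call $T$ a \emph{link} if $d\ge1$, $b=2$ and $s=t=0$. For a link, (\ref{eq:tree}) gives $d\le2$. If $d=1$, then $T$ has four vertices and is the path of all three vertices of $Y\cup B$, which is impossible. Hence $d=2$ and $|V(T)|=6$. By Lemma~\ref{lem:pack} and the absence of $4$-cycles,
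\claim{cl:link}{if $T$ is a link, then $Y$ consists of two adjacent vertices, and for all $x\in Y$ and $y\in B$, some leaf of $T$ is adjacent to both $x$ and $y$.}
Furthermore,
\claim{cl:twolinks}{no $4$-vertex has two neighbors in each of two distinct links.}
\begin{subproof}
Suppose that $y$ is such a vertex for links $T$ and $T'$, hosting the ordinary vertices $x_1,x_2$ and $x_1',x_2'$, respectively. Since $x_1'x_2'$ is an edge, we can assume that $x_1$ is not adjacent to $x_1'$. Color all of $G$ except for $T\cup T'$ and these five vertices. Then $y$ has three available colors, and each of $x_1$ and $x_1'$ has two.

Let $u$ be the leaf of $T$ adjacent to $x_1$ and $y$. If $y$ gets color $c$, then we can color $x_1$ so that two colors remain available for $u$, unless $c\in L(u)$ and the set of colors available for $x_1$ is $L(u)\setminus\{c\}$. This excludes at most one value of $c$. The leaf $u'$ of $T'$ adjacent to $x_1'$ and $y$ excludes at most one more. Hence we can color $y$, $x_1$ and $x_1'$ so that both $u$ and $u'$ keep two available colors.

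Next color $x_2$ and $x_2'$, each of which has at most two neighbors outside $T\cup T'$. Finally, color $T$ and $T'$ greedily towards $u$ and $u'$. This colors $G$, a contradiction.
\end{subproof}

Give each $x\in X$ the charge $36(\deg(x)-3)$, and give each edge of $G[X]$ and each tree the charge $-36$. If there are $k$ trees, then
$$m=\sum_{x\in X}\deg(x)-|E(G[X])|+(n-|X|-k).$$
Hence the total charge is $36(m-n-2|X|)$, which is at most $36\sigma$ by Lemma~\ref{lem:feedback}. We redistribute it as follows.
\begin{itemize}
\item[(R1)] For each edge $e$ at a vertex $x\in X$, the vertex $x$ pays the price of $e$, to $e$ itself if $e\in E(G[X])$ and to the tree containing the other end otherwise. The edges from $x$ to the trees named in (R2) and (R3) are exempt.
\item[(R2)] A poor vertex with a marked host takes $1$ from the host.
\item[(R3)] Afterwards, a $4$-vertex with two neighbors in an unmarked tree keeps $1$ and gives the rest of its charge, which may be negative, to that tree. If there are two such trees, then one gets $19$ and the other $16$; if one of them is a link, then it gets $19$.
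\end{itemize}
The last rule is consistent by (\ref{cl:twolinks}). The edges of $G[X]$ end with charge $0$.

\claim{cl:vert}{Every $4$-vertex $x\in X$ has final charge at least $1$, and every marked tree has final charge at least $-36$.}
\begin{subproof}
The first statement is clear if (R3) applies to $x$. Otherwise, since (M1) is not available, $x$ has at least two neighbors in a marked tree. If $x$ is poor, then it ends with $36-18-18+1=1$. If not, then it has at most one neighbor in $X$ and pays at most $1+1+12+18$.

Let a marked tree $T$ host $p$ poor vertices and have $q$ further legs. No two of these poor vertices are partners, since (M2) is not available. By Lemma~\ref{lem:pack}, $q+2p\ge|V(T)|\ge3p$. Thus $T$ gains $q-p\ge0$.
\end{subproof}

\claim{cl:unmarked}{Every unmarked tree $T$ receives at least $36$ in total.}
\begin{subproof}
Each of the $s$ legs brings $12$. Consider $y\in B$. If $y$ is not simple, then it has two neighbors in another tree. It gives $T$ at least $16$ if that tree is unmarked, and $33$ if it is marked. If $y$ is simple, then it has a neighbor in a marked tree, and it gives $T$ at least $35-1-18=16$.

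A vertex $x\in Y$ with $i$ edges to trees other than $T$ gives $T$ exactly $35-12i-18(2-i)=6i-1$. Since (M2) is not available, any two partners in $Y$ are adjacent to a common tree $T'\ne T$, which is unmarked. Assign to the pair its two edges to $T'$. By Lemma~\ref{lem:share}, no edge is assigned to two pairs. Thus $Y$ gives at least $12t-d$, and $T$ receives at least
$$12s+16b+12t-d.$$

Suppose that $d=0$. If $b=0$, then $s\ge3$. If $b\ge1$, then $|V(T)|\ge4$ and $s+2b\ge6$. In both cases $12s+16b\ge36$.

Suppose that $d\ge1$ and $T$ is not a link. By (\ref{eq:tree}), $T$ receives at least $10(s+t)+14b+2$. For $b=0$, $1$ and $2$, we have $s+t\ge4$, $2$ and $1$, and this amount is at least $42$, $36$ and $40$, respectively. For $b\ge3$ it is at least $44$.

Finally, let $T$ be a link. Since $d=2$, it suffices to show that each $y\in B$ gives at least $19$. If $y$ is not simple, this follows from (R3). If $y$ is simple, then by (\ref{cl:link}) it is a partner of a vertex $x\in Y$. Since (M2) is not available, $x$ and $y$ are adjacent to a common tree other than $T$, and this tree is unmarked because $x$ is ordinary. Hence $y$ gives $35-1-12=22$.
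\end{subproof}

A vertex $x\in X$ that is neither low nor a $4$-vertex ends with at least $18(\deg(x)-6)$. This is at least $-54$ if $x\in M$, and at least $-18$ otherwise. The marked trees and the low vertices of $X$ together end with at least $-K$. Since the total charge is at most $36\sigma$, (\ref{cl:vert}) and (\ref{cl:unmarked}) show that $X$ contains at most $36\sigma+18h+54\tau+K$ vertices that are $4$-vertices. Adding the other vertices of $X$ and using (\ref{eq:delta}), we get
\begin{align*}
|X|&\le(36\sigma+18h+54\tau+42z+39\delta)+(h+\tau+z+\delta)\\
&\le36\sigma+55\tau+43z+40(h+\delta)\\
&\le76\sigma+95\tau+83z.
\end{align*}
By Lemma~\ref{lem:feedback}, $n=3(2n-m)+\sigma\le3|X|+\sigma$. Together with (\ref{eq:z}), this yields
$$n\le229\sigma+285\tau+249z\le\bigl(229+\tfrac34\cdot249\bigr)(\sigma+2\tau)\le416(\sigma+2\tau).\qedhere$$
\end{proof}

Theorem~\ref{thm:dens} is the case $M=\emptyset$, and combining it with (\ref{eq:euler}) gives Theorem~\ref{thm:surf}. Corollary~\ref{cor:torus} follows because every graph that is not $3$-choosable has a list-critical subgraph.

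\end{document}
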